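# THE CLASSIFICATION OF SELF-SIMILAR 2D SURFACE WATER WAVES WITH ONE CREST

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We classify the gravity free, surface tension free 2D water waves that depend only on position divided by time, have at most one singular point, and have pressure bounded below. Up to rigid motions and dilations there is exactly one nontrivial wave for each crest angle in $(0,\pi/2)$, and there are no others. Each is symmetric, and its opening angle at infinity decreases from $2\pi$ to $\pi/2$ as the crest angle increases. This corrects and completes an existence theorem of S. Wu, in which the two angles were independent.

## 1. INTRODUCTION

This paper determines which crests a self-similar two dimensional water wave can have.

Consider an inviscid, incompressible, irrotational fluid of density 1, occupying a region $\Omega(t)\subset\mathbb C$ whose boundary moves with the fluid. Without gravity and surface tension, the velocity $\mathbf v$ and the pressure $P$ satisfy

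$$\begin{cases}\mathbf v_t+\mathbf v\cdot\nabla\mathbf v=-\nabla P,\quad \operatorname{div}\mathbf v=\operatorname{curl}\mathbf v=0&\text{in }\Omega(t),\\ P=0&\text{on }\partial\Omega(t).\end{cases}\tag{1.1}$$

For gravity waves, local wellposedness in Sobolev spaces was proved in [16, 17], and interfaces with angled crests were treated in [11, 19, 1, 8]. Numerical evidence for self-similar corner formation in (1.1) is given in [12]. Self-similar capillary waves near the flat state were recently constructed in [6].

The work closest to ours is that of Wu [18]. She studied self-similar solutions of (1.1) with a crest of angle $\nu\pi$ and an opening angle $\mu\pi$ at infinity, and reduced the problem, under asymptotic assumptions, to a nonlocal system on the line. Her Theorem 3.3 asserts that this system has a symmetric solution for every $0<\nu<1/2$ and $1/2<\mu\le2$. It does not address uniqueness or nonsymmetric solutions.

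That assertion is false as stated (see section 4). We prove that the admissible pairs form a single curve $\mu=M(\nu)$, where $M$ is a decreasing homeomorphism from $(0,1/2)$ onto $(1/2,2)$. At each point of this curve the solution exists, is symmetric, and is unique up to scaling. We also replace the asymptotic assumptions of [18] by the single requirement that the pressure be bounded below.

Related similarity flows occur in the entry of a wedge into water [15, 10] and, numerically, in the collision of liquid wedges [14]. The quadratic differential used in section 3 goes back to Wagner [15]. Wu's system resembles the nonlocal Liouville equation of [9, 2], but its coefficient is singular and depends nonlocally on the unknown, so the results of those papers do not apply directly. Our symmetry proof uses an infinitesimal form of continuous Steiner symmetrization [4], in the spirit of [7], together with an inequality that controls this coefficient. For uniqueness we take the cumulative mass as the independent variable, as is done for the Keller–Segel equation in [5], and prove a comparison principle in that variable.

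## 2. Self-Similar Profiles

We look for solutions of (1.1) with velocity $\mathbf V(w/t)$ and pressure $P(w/t)$, $w\in\mathbb C$, whose interface is $Z(\alpha,t)=t\zeta(\beta)$, $\beta=\alpha/t$, in a Lagrangian coordinate $\alpha$. Then $Z_t=\zeta-\beta\zeta'$ and $Z_{tt}=t^{-1}\beta^2\zeta''$. The acceleration is normal to the interface, so $|\zeta'|$ is constant on each side of $\beta=0$. After relabeling and a Galilean transformation, $|\zeta'|=1$ and $\zeta(0)=0$.

**Definition 2.1.** Let $\zeta:\mathbb R\to\mathbb C$ be a simple curve with $\zeta(0)=0$ and $|\zeta(\pm\infty)|=\infty$, which is smooth with $|\zeta'|=1$ for $\beta\neq0$. Let $D$ be the domain on its right. Let $\mathbf V,P$ be continuous on $\overline D$, with $\overline{\mathbf V}$ holomorphic and nonconstant in $D$. We call $(\zeta,\mathbf V,P)$ a *profile* if

$$\mathbf V\circ\zeta=\zeta-\beta\zeta',\qquad P\circ\zeta=0,\qquad 2\partial_wP=(w-\mathbf V)\,\partial_w\overline{\mathbf V}\ \text{ in }D.\tag{2.1}$$

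The last equation is Euler's equation. We do not assume that the tangent has limits at $\beta=0$ or at infinity. Rotations and dilations of the plane map profiles to profiles.

## 3. The Classification Of Self-Similar Surface Water Waves

Let $f$ be a Riemann mapping from $\mathbb C_-=\{z=x+iy:y<0\}$ onto $D$, fixing $0$ and $\infty$. On the real line write $f=\zeta\circ s$ and $f'=s'e^{i\psi}$. Put $\omega=\psi'$, $\Lambda=\overline{\mathbf V}\circ f$ and $\mathcal P=P\circ f$. Then (2.1) becomes

$$f-\overline\Lambda=se^{i\psi},\ \ \mathcal P=0\ \text{ on }\mathbb R\setminus\{0\};\qquad \mathcal P_x-i\mathcal P_y=(f-\overline\Lambda)\Lambda'\ \text{ in }\mathbb C_-.\tag{3.1}$$

Differentiating, we get

$$xf'\Lambda'=i\,xss'\omega\ \text{ on }\mathbb R\setminus\{0\},\qquad \Delta\mathcal P=-2|\Lambda'|^2\ \text{ in }\mathbb C_-.\tag{3.2}$$

Following [18], suppose for now that $zf'\Lambda'$ is a constant $i\kappa$, and that $f$ behaves like $z^\nu$ at $0$ and like $z^\mu$ at infinity, with $0<\nu<\mu$. This leads to the system

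$$\begin{cases}\omega(x)=\dfrac{\kappa}{x\,s(x)s'(x)},\qquad \displaystyle\int_{\mathbb R}\omega=(\mu-\nu)\pi,\\[2mm] s(x)=\displaystyle\int_0^x|\xi|^{\nu-1}e^{G(\xi)}\,d\xi,\\[2mm] G(x)=\displaystyle\frac1\pi\int_{\mathbb R}\ln|x-\xi|\,\omega(\xi)\,d\xi .\end{cases}\tag{3.3}$$

A *solution* is required to satisfy
$$g:=G-\tfrac12(\mu-\nu)\ln(x^2+1)\in C(\mathbb R)\cap L^\infty(\mathbb R).$$
This is system (3.12) of [18], where $s$ and $\omega$ are called $h^{-1}$ and $(b\circ h^{-1})'$. We have only integrated its Hilbert transform by parts. If $\omega$ gives a solution, so does each *dilate* $\lambda\omega(\lambda x)$, $\lambda>0$.

Our results are the following.

**Theorem 3.1** (Existence and Uniqueness). *There is a continuous, strictly decreasing bijection $M:(0,1/2)\to(1/2,2)$ with the following property. For $0<\nu<\mu$, the system (3.3) has a solution if and only if*
$$\nu<1/2\quad\text{and}\quad\mu=M(\nu).$$
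*The solution is then unique up to dilation. It is smooth away from $0$, $G$ is even and strictly increasing on $[0,\infty)$, and $xg'\in L^\infty(\mathbb R)$.*

**Theorem 3.2** (The Angles). *The function $\nu+M(\nu)$ is nonincreasing, and*
$$1-\nu<M(\nu)<2-3\nu .$$
*Moreover $M(\nu)=2-\sqrt{2\nu}+o(\sqrt\nu)$ as $\nu\to0$, and $M(\nu)=1-\nu+O((1-2\nu)^2)$ as $\nu\to1/2$.*

**Theorem 3.3** (Classification). *For each $0<\nu<1/2$, the solution in Theorem 3.1 defines a profile with $P>0$ in $D$. Its interface has an axis of symmetry, a corner of angle $\nu\pi$, and opening angle $M(\nu)\pi$ at infinity. Conversely, every profile whose pressure is bounded below is one of these, up to rotation and dilation.*

## 4. Discussion

By Proposition 5.2 below, every solution of (3.3) satisfies

$$\int_{\mathbb R}\frac{\kappa}{s^2}\,dx=\frac\pi2(\mu-\nu)(2-\mu-\nu).$$

So there is no solution when $\mu+\nu\ge2$, which already contradicts Theorem 3.3 of [18]. The gap in [18] is in its Theorem 5.1, a version of Schaefer's theorem that requires a bound on the solutions of $u=\lambda T[u]$ only for $\lambda\le\lambda_0$. It is applied with $\lambda_0\le1/2$. The map $T[u]=u+1$ on $\mathbb R$ shows that this version fails for $\lambda_0<1$. The a priori estimate of [18] concerns a given solution and is not affected by this.

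For the profiles of Theorem 3.3, the interface $t\zeta(\alpha/t)$ converges as $t\downarrow0$ to a wedge of angle $\mu\pi$. Thus every wedge of angle strictly between $\pi/2$ and $2\pi$ emits exactly one such wave, up to the choice of a velocity scale, and no other wedge emits any. For a flat surface the crest angle is less than $\pi/3$. No profile with pressure bounded below is smooth, cusped, spiraling or nonsymmetric.

We do not study the stability of these waves, or their persistence under gravity and surface tension.

## 5. The Proof Of The Main Theorems

Let $Hu(x)=\frac1\pi\,p.v.\!\int\frac{u(\xi)}{x-\xi}d\xi$. Constants in $\lesssim$ and $\simeq$ may depend on the solution unless we say otherwise, and $a\sim b$ means $a/b\to1$. For a solution of (3.3) we set

$$p=\frac{xs'}{s},\qquad q=\nu+xG',\qquad\rho=|x|\,\omega .$$

### 5.1. An identity between the angles.

Since $g$ is bounded,

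$$|s|\simeq|x|s'\simeq|x|^\nu(1+|x|)^{\mu-\nu},\qquad\omega\simeq|x|^{-2\nu}(1+|x|)^{-2(\mu-\nu)}.\tag{5.1}$$

The integrability of $\omega$ therefore forces $\nu<1/2<\mu$.

**Lemma 5.1.** *A solution is smooth for $x\ne0$, and*
$$xp'=p(q-p),\qquad x\omega'=-(p+q)\,\omega.\tag{5.2}$$
*As $|x|\to\infty$, $p,q\to\mu$. As $x\to0$,*
$$q-\nu\sim\tan(\pi\nu)\,\rho,\qquad p-\nu\sim\frac{\nu}{1-\nu}\tan(\pi\nu)\,\rho.\tag{5.3}$$
*In particular $xg'$ is bounded.*

*Proof.* The logarithmic potential of a locally bounded density is locally Hölder continuous, and the potential gains one derivative in Hölder spaces. Smoothness follows by iteration, and (5.2) by differentiation.

Let $\omega_r(x)=\omega(rx)/\omega(r)$ for $r>0$. The densities $\rho(r)\omega_r$ have mass $(\mu-\nu)\pi$, and are bounded on compact subsets of $\mathbb R\setminus\{0\}$ uniformly in $r$. So $G(r\,\cdot)$ has uniformly bounded $C^{1/2}$ seminorms on compact intervals not containing $0$. By (3.3) and (5.1), $\omega_r$ is uniformly bounded in $C^{1/2}$ there. Now
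$$q(\pm r)-\nu=\pm\rho(r)\,H\omega_r(\pm1).$$
As $r\to\infty$, $\rho(r)\to0$ and the mass of $\rho(r)\omega_r$ concentrates at $0$. Hence $q\to\mu$. As $r\to0$, we have $\omega_r\to|x|^{-2\nu}$ and $\omega_r\lesssim|x|^{-2\nu}$, so
$$\pm H\omega_r(\pm1)\to\frac2\pi\,p.v.\!\int_0^\infty\frac{\xi^{-2\nu}}{1-\xi^2}\,d\xi=\tan\pi\nu .$$
The statements on $p$ follow from $p=s^{-1}\int_0^xq\,s'$. $\square$

**Proposition 5.2.** *Every solution satisfies*
$$\int_{\mathbb R}\frac\kappa{s^2}=\int_{\mathbb R}p\,\omega=\frac\pi2(\mu-\nu)(2-\mu-\nu).\tag{5.4}$$

*Proof.* By the Hölder bounds above, the truncations of $xH\omega(x)$ to $|x-\xi|>\epsilon(|x|+|\xi|)$ converge boundedly to $q-\nu$. Symmetrizing the kernel $x/(x-\xi)$ in $x$ and $\xi$ gives
$$\int(q-\nu)\,\omega=\frac1{2\pi}\Big(\int\omega\Big)^2=\frac\pi2(\mu-\nu)^2.$$
By (5.1) and (5.2), $0=\int(x\omega)'=\int(1-p-q)\,\omega$. The two identities give (5.4). $\square$

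### 5.2. Symmetry.

For an interval $J=(c,d)$ with midpoint $m_J$, let $G_J(z)=\int_J\ln|z-\xi|\,d\xi$. This function is even in $x-m_J$, and

$$\partial_xG_J=\ln\frac{|z-c|}{|z-d|}\quad\text{has the sign of }x-m_J.\tag{5.5}$$

**Proposition 5.3.** *For every solution, $\omega$ is even and nonincreasing on $(0,\infty)$. Consequently $G$ is even, and $p,q>\nu$ for $x\neq0$.*

*Proof.* Set $\omega(0)=\infty$ and
$$S(x)=\frac{s(x)^2}{2\kappa}=\int_0^x\frac{d\xi}{\xi\,\omega(\xi)}\simeq\frac1{\omega(x)}.$$
For almost every $\ell>0$, the set $\{\omega>\ell\}$ has finitely many components $I=(a,b)$. We write $\sum_I$ for the sum over them, $[u]_I=u(b)-u(a)$, and $\epsilon_I=\operatorname{sgn}m_I$. Since $\omega(a)=\omega(b)$, (3.3) gives

$$2[G]_I+2\nu[\ln|x|]_I+[\ln S]_I=0.\tag{5.6}$$

Let $I_\ell=(-x_-(\ell),x_+(\ell))$ be the component containing $0$, and let $\tau(\ell)=\ln(x_+/x_-)$.

*Step 1.* We first show
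$$\int_0^\infty\sum_I\big(|[\ln|x|]_I|+|[\ln S]_I|\big)\,d\ell<\infty.\tag{5.7}$$
By Lemma 5.1, $\omega$ is strictly monotone near $0^\pm$ and $\pm\infty$. So the components other than $I_\ell$ lie in a fixed compact subset of $\mathbb R\setminus\{0\}$, and their number is integrable in $\ell$ by the area formula. The term of $I_\ell$ is bounded, by (5.1). It remains to consider large $\ell$.

For $x>0$ let
$$\phi(x)=G(x)-G(-x)=\frac1\pi\int_0^\infty\ln\Big|\frac{x-\xi}{x+\xi}\Big|\,(\omega(\xi)-\omega(-\xi))\,d\xi.$$
Suppose $|\phi|\lesssim x^\gamma$ on $(0,\infty)$, as is true for $\gamma=0$. Then (3.3) gives
$$\Big|\ln\frac{S(x)}{S(-x)}\Big|+\Big|\ln\frac{\omega(x)}{\omega(-x)}\Big|\lesssim x^\gamma,\tag{5.8}$$
so $|\omega(x)-\omega(-x)|\lesssim x^{\gamma-2\nu}$. If $\gamma<2\nu$, it follows that $|\phi|\lesssim x^{\gamma+1-2\nu}$. Since $\phi$ is bounded, the admissible exponents form an interval. After finitely many steps we therefore get (5.8) with some $\gamma>2\nu$.

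Near $0$ we have $-x\omega'/\omega\ge\nu$, and $xS'/S=2p$ is bounded. Hence $|\tau|+|[\ln S]_{I_\ell}|\lesssim\ell^{-\gamma/(2\nu)}$ for large $\ell$. This proves (5.7).

*Step 2.* Next we show
$$\int_0^\infty\sum_I\epsilon_I\big(2\nu[\ln|x|]_I+[\ln S]_I\big)\,d\ell\le0.\tag{5.9}$$
We have $G=\frac1\pi\int_0^\infty\sum_JG_J\,dk$, where $J$ runs over the components of $\{\omega>k\}$. The quantity $[G_J]_I=\pi\int_IH1_J$ is antisymmetric in $I$ and $J$. By (5.5) it has the sign of $m_I-m_J$.

Let $\epsilon_I^\delta=\epsilon_I1_{|m_I|>\delta}$. This is a nondecreasing function of $m_I$, and it vanishes above some level $\ell_\delta$. Therefore
$$\int\sum_I\epsilon^\delta_I[G]_I\,d\ell=\frac1{2\pi}\iint\sum_{I,J}(\epsilon_I^\delta-\epsilon^\delta_J)[G_J]_I\,dk\,d\ell\ge0.$$
The symmetrization is legitimate, because $\int\big|\ln|x-\xi|\big|\,\omega(\xi)d\xi\lesssim\ln(2+|x|)$ gives
$$\iint\sum_{I,J}|\epsilon^\delta_I[G_J]_I|\,dk\,d\ell\lesssim\int_{\{\omega\le\ell_\delta\}}|\omega'|\ln(2+|x|)\,dx<\infty.$$
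We now use (5.6) and let $\delta\to0$ with the help of (5.7). This gives (5.9).

*Step 3.* The main point is that
$$\int_0^\infty\sum_I\epsilon_I[\ln S]_I\,d\ell\ge0.\tag{5.10}$$
Let $\omega_*(x)$ be the minimum of $\omega$ between $0$ and $x$, so that $\{\omega_*>\ell\}=I_\ell$. Let $S_*(x)=\int_0^x\frac{d\xi}{\xi\omega_*}\ge S(x)$.

For $I\ne I_\ell$ we have $\epsilon_I[\ln S]_I=\int_I\frac{d\xi}{|\xi|\omega S}$. The total contribution of these components to (5.10) is thus
$$B=\int_{\mathbb R}\frac{\omega-\omega_*}{|\xi|\,\omega S}\,d\xi<\infty .$$
Since $0\le\ln(S_*/S)\le(S_*-S)/S$ and $S$ increases away from $0$,
$$\epsilon_{I_\ell}[\ln S]_{I_\ell}\ge\epsilon_{I_\ell}[\ln S_*]_{I_\ell}-\int_{I_\ell}\Big(\frac1{\omega_*}-\frac1\omega\Big)\frac{d\xi}{|\xi|S}.$$
The integral over $\ell$ of the last term is exactly $B$. So it suffices to prove $\int\operatorname{sgn}\tau\,[\ln S_*]_{I_\ell}\,d\ell\ge0$.

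Writing $1/\omega_*=\int_{\omega_*}^\infty k^{-2}dk$, we find
$$S_*(\pm x_\pm(\ell))=\int_\ell^\infty\ln\frac{x_\pm(\ell)}{x_\pm(k)}\,\frac{dk}{k^2}.$$
Hence
$$[\ln S_*]_{I_\ell}=w(\ell)\int_\ell^\infty(\tau(\ell)-\tau(k))\frac{dk}{k^2},\qquad w(\ell)=\int_0^1\frac{du}{uS_*(x_+)+(1-u)S_*(-x_-)}.$$
The weight $w$ is nondecreasing and $w(\ell)\lesssim\ell$. Also $\tau\in L^1$, by (5.7). Therefore
$$\int_0^\infty\operatorname{sgn}\tau\,[\ln S_*]_{I_\ell}\,d\ell\ge\int_0^\infty\frac{|\tau(k)|}{k^2}\Big(kw(k)-\int_0^kw\Big)dk\ge0.$$
This proves (5.10).

Since $\epsilon_I[\ln|x|]_I=\big|\ln|b/a|\big|$, (5.9) and (5.10) force $a=-b$ for every component at almost every level. So $\omega$ is even and nonincreasing on $(0,\infty)$. By (5.5), $xG'>0$ for $x\ne0$. Thus $q>\nu$, and its average $p$ also exceeds $\nu$. $\square$

### 5.3. The profile and its pressure.

**Proposition 5.4.** *Every solution of (3.3) defines a symmetric profile with angles $\nu\pi$ and $\mu\pi$, and with $P>0$ in $D$. Moreover $p$ is nondecreasing on $(0,\infty)$.*

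*Proof.* On $\mathbb C_-$, with arguments in $(-\pi,0)$, define $f$ and $\Lambda$ by $f(0)=\Lambda(0)=0$ and
$$f'(z)=z^{\nu-1}\exp\Big(\frac1\pi\int\log(z-\xi)\,\omega(\xi)\,d\xi\Big),\qquad\Lambda'=\frac{i\kappa}{zf'}.\tag{5.11}$$
They are smooth up to $\mathbb R\setminus\{0\}$, where $f'=s'e^{i\psi}$ with $\psi'=\omega$. By (5.1), $|f'|\simeq|z|^{\nu-1}$ near $0$, and $f'\sim z^{\mu-1}$ uniformly at infinity.

Since $\omega$ is even, $zf'$ has argument $-\mu\pi/2$ on the negative imaginary axis. So $f(\mathbb R)$ is symmetric about the line $e^{-i\mu\pi/2}\mathbb R$. For $x>0$, the angle between $f'(x)$ and this line increases from $\nu\pi/2$ to $\mu\pi/2$, and $\mu<2$ by (5.4). Each branch therefore stays strictly on its own side of the line, and $f(\mathbb R)$ is a simple curve.

By the argument principle, the numbers of preimages of points on the two sides of this curve are constants differing by one. Since $f\sim z^\mu/\mu$ with $\mu<2$, $f$ omits an open set. So these constants are $1$ and $0$, and $f$ is a Riemann mapping onto the domain on the right.

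The functions $f-se^{i\psi}$ and $\overline\Lambda$ vanish at $0$ and have the same derivative $-is\omega e^{i\psi}$ on $\mathbb R\setminus\{0\}$, so they coincide. Let $\mathcal P=\operatorname{Re}\int_0^zf\Lambda'\,dz-\frac12|\Lambda|^2$. Then
$$\mathcal P_x-i\mathcal P_y=(f-\overline\Lambda)\Lambda'=i\kappa\,\frac{f-\overline\Lambda}{zf'}.\tag{5.12}$$
On the real axis this equals $i\kappa/p$. Hence $\mathcal P=0$ there, and (3.1) holds.

Since $\nu<1/2<\mu$, the right side of (5.12) is bounded and tends to $i\kappa/\mu$ at infinity. Integrating along vertical lines, we see that $\mathcal P$ is bounded below. By (3.2) it is strictly superharmonic, so $\mathcal P>0$ by the Phragmén–Lindelöf principle.

Finally, consider $u=\mathcal P_x$ in the quadrant $x>0$, $y<0$. It is bounded and vanishes on the real axis. It also vanishes on the imaginary axis, where $f$, $\overline\Lambda$ and $zf'$ all lie in $e^{-i\mu\pi/2}\mathbb R$. By Proposition 5.3 and (5.5), $|zf'|$ increases with $x$ in the quadrant. So
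$$\Delta u=-2\kappa^2\,\partial_x|zf'|^{-2}\ge0.$$
Therefore $u\le0$, and $0\le u_y(x,0)=\kappa p'/p^2$ for $x>0$. $\square$

### 5.4. Uniqueness.

On $x>0$ we take
$$\theta=\int_0^x\omega\in(0,L),\qquad L=\frac\pi2(\mu-\nu),$$
as the independent variable. In this subsection primes denote $d/d\theta$. Then $(\ln x)'=1/\rho$, and (5.2) becomes
$$\rho'=1-p-q,\qquad(\rho p)'=p-2p^2,\qquad\rho(0)=\rho(L)=0.\tag{5.13}$$
Let $Q(\theta)=\int_0^\theta(q-\nu)$, which is positive for $\theta>0$. Then
$$\rho(\theta)=(1-\nu)\theta-\int_0^\theta p-Q(\theta).\tag{5.14}$$
We have $q-\nu=\frac2\pi\,p.v.\!\int_0^\infty\frac{x^2}{x^2-\xi^2}\omega(\xi)\,d\xi$. Symmetrizing over $(0,\theta)^2$ as in Proposition 5.2 gives
$$Q(\theta)=\frac{\theta^2}\pi-\frac2\pi\int_0^\theta\!\!\int_\theta^L\Big(\exp\Big(2\int_{\theta_1}^{\theta_2}\frac1\rho\Big)-1\Big)^{-1}d\theta_2\,d\theta_1.\tag{5.15}$$
The double integral increases with $\rho$ and with $L$.

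**Proposition 5.5.** *If two solutions have parameters $(\mu_1,\nu_1)$ and $(\mu_2,\nu_2)$ with $\nu_1\le\nu_2$, then $\mu_1+\nu_1\ge\mu_2+\nu_2$. If $\nu_1=\nu_2$, they are dilates of each other.*

*Proof.* Let $\bar\lambda=L_1/L_2$ and $\lambda^*=1+\pi(\nu_2-\nu_1)/L_2$. For $0<\lambda\le\bar\lambda$ and $0\le\theta\le L_2$, put
$$\rho^\lambda(\theta)=\lambda^{-1}\rho_1(\lambda\theta),\qquad p^\lambda(\theta)=p_1(\lambda\theta).$$
This pair satisfies the second equation in (5.13). We claim:
$$\text{if }\lambda<\lambda^*\text{ and }\rho^\lambda\ge\rho_2\text{ on }[0,L_2],\text{ then }\rho^\lambda>\rho_2\text{ on }(0,L_2].\tag{5.16}$$

Let $u(\theta)=\int_0^\theta(p_2-p^\lambda)$. Then $u>0$ for small $\theta>0$. This is clear if $\nu_1<\nu_2$. If $\nu_1=\nu_2$, then $\lambda<1$, and it follows from (5.3) and $\rho_j\sim(1-2\nu_j)\theta$.

Integrate the second equation in (5.13) for both pairs and subtract. This gives
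$$\rho^\lambda u'-(\rho^\lambda-\rho_2)p_2=\int_0^\theta\big((1-4p_2)u'+2u'^2\big).$$
After an integration by parts,
$$\rho^\lambda u'\ge(1-4p_2)u+4\int_0^\theta p_2'\,u.$$
Here $p_2'\ge0$ by Proposition 5.4. So by Gronwall's inequality $u$ cannot have a first zero in $(0,L_2)$. Thus $u\ge0$.

By (5.15) and a change of variables, $Q_1(\lambda\theta)\le\lambda^2Q_2(\theta)$. Also $Q_2(\theta)\le L_2\theta/\pi$. Hence (5.14) gives
$$\rho^\lambda-\rho_2\ge(\nu_2-\nu_1)\theta+u+(1-\lambda)Q_2\ge(\lambda^*-\lambda)Q_2>0$$
on $(0,L_2]$. This proves (5.16).

We now increase $\lambda$ from $0$. By (5.13), (5.3) and $p_j,q_j>\nu_j$, we can write
$$\rho_j=(1-2\nu_j)\theta-\theta^2r_j(\theta),$$
where $r_j$ is continuous and positive on $[0,L_j]$, and $r_j(0)$ depends only on $\nu_j$. Thus
$$\rho^\lambda-\rho_2=2(\nu_2-\nu_1)\theta+\theta^2\big(r_2(\theta)-\lambda r_1(\lambda\theta)\big).$$
Let $d(\lambda,\theta)$ be this expression divided by $\theta$ if $\nu_1<\nu_2$, and by $\theta^2$ if $\nu_1=\nu_2$. It is continuous on $[0,\bar\lambda]\times[0,L_2]$. It is positive when $\lambda=0$, and also when $\theta=0$ and $\lambda<\lambda^*$.

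By (5.16), the first zero of $\lambda\mapsto\min_\theta d(\lambda,\theta)$ cannot be less than $\lambda^*$. But $d(\bar\lambda,L_2)=0$. Therefore $\bar\lambda\ge\lambda^*$, which is the inequality $\mu_1+\nu_1\ge\mu_2+\nu_2$.

If $\nu_1=\nu_2$, we have $L_1\ge L_2$, and letting $\lambda\uparrow1$ gives $\rho_1\ge\rho_2$. Exchanging the solutions gives $L_1=L_2$ and $\rho_1=\rho_2$. Since $(\ln x)'=1/\rho$, the two functions $x(\theta)$ are proportional. $\square$

### 5.5. Existence.

Here we prescribe only $\nu$, and let the solution determine $\mu$. Adding a constant to $G$ changes only $\kappa$ in the first two lines of (3.3). So in this subsection and the next we normalize $G(0)=0$, and choose the dilation so that $\kappa=1/\nu$.

Let $X_1$ be the set of even continuous functions $G$ with $G(0)=0$ that are nondecreasing on $[0,\infty)$. It is closed and convex in $C(\mathbb R)$, with the topology of locally uniform convergence. For $G\in X_1$ define
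$$E(x)=\int_0^1e^{G(u^{1/\nu}x)}du,\qquad\omega=\frac{e^{-G}}{|x|^{2\nu}E},\qquad T_\nu[G](x)=\frac1\pi\int_0^\infty\ln\Big|1-\frac{x^2}{\xi^2}\Big|\,\omega(\xi)\,d\xi.$$
Since $|s|=|x|^\nu E/\nu$, this $\omega$ equals $\kappa/(xss')$.

**Proposition 5.6.** *For every $0<\nu<1/2$, the system (3.3) has a solution for some $\mu$.*

*Proof.* For $G\in X_1$, $\omega$ is even, decreasing on $(0,\infty)$, and at most $|x|^{-2\nu}$. Decomposing it into level sets and using (5.5), we see that $T_\nu$ maps $X_1$ into $X_1$. It is continuous by dominated convergence.

For $\nu'<1/2$, the map $x\mapsto\ln|1-x^2/\xi^2|$ is continuous into $L^1((0,\infty),(1+\xi^{-2\nu'})d\xi)$. So the functions $T_\nu[G]$, with $G\in X_1$ and $0<\nu\le\nu'$, form a relatively compact set. The Schauder–Tychonoff theorem gives a fixed point $G$.

Let $m=\frac1\pi\int_{\mathbb R}\omega\in(0,\infty]$. If $m<\infty$, then $G\le m\ln(1+|x|)+C$, so $\omega\gtrsim|x|^{-2\nu-2m}$ for $|x|\ge1$. Hence $m>1/2-\nu$ in all cases.

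For $R>0$, both $(\omega-\omega(R))_+$ and $\min(\omega,\omega(R))$ are nonincreasing on $(0,\infty)$, so both contribute nonnegatively to $T_\nu[G]$. Keeping only the first, we get
$$G(x)\ge m_R\ln\frac{|x|}{2R}\quad\text{for }|x|\ge2R,\qquad m_R=\frac2\pi\int_0^R(\omega-\omega(R))\,d\xi.\tag{5.17}$$
As $G\ge0$, this holds for all $x\neq0$. It follows that
$$E\ge\frac\nu{\nu+m_R}\Big(\frac{|x|}{2R}\Big)^{m_R},\qquad\omega\le\frac{\nu+m_R}{\nu}\,|x|^{-2\nu}\Big(\frac{2R}{|x|}\Big)^{2m_R}.\tag{5.18}$$
Since $m_R\uparrow m$ as $R\to\infty$, we get $\omega\lesssim|x|^{-1-\delta}$ for some $0<\delta<1$. So $m<\infty$, and
$$G(x)=m\ln|x|-\frac1\pi\int\ln|\xi|\,\omega\,d\xi+\frac1\pi\int\ln\Big|1-\frac\xi x\Big|\,\omega\,d\xi,\tag{5.19}$$
where the last term is $O(|x|^{-\delta})$. After adding a constant, $G$ is a solution with $\mu=\nu+m$. $\square$

### 5.6. The function $M$.

By Propositions 5.5 and 5.6, each $\nu\in(0,1/2)$ determines exactly one $\mu=M(\nu)$, and $\nu+M(\nu)$ is nonincreasing. In particular $M$ is strictly decreasing.

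*Bounds.* Let $\bar p$ be the mean of $p$ over $0<\theta<L$. By (5.4), $\bar p=1-(\mu+\nu)/2$. So $\bar p>\nu$ gives $\mu<2-3\nu$. By (5.13) the mean of $p^2$ is $\bar p/2$, so the variance of $p$ is
$$\bar p\,(\tfrac12-\bar p)=\tfrac12\bar p\,(\mu+\nu-1).$$
Since $p$ increases from $\nu$ to $\mu$, the variance is positive and at most $(\mu-\nu)^2/4<(1-2\nu)^2$. Hence
$$0<\mu+\nu-1\le2(1-2\nu)^2/\nu.$$
This gives the lower bound in Theorem 3.2 and the behavior as $\nu\to1/2$.

*Continuity.* Let $\nu_n\to\nu\in(0,1/2)$, and let $G_n$ be the corresponding fixed points. By the compactness above, a subsequence converges to a fixed point of $T_\nu$. The numbers $m_R$ converge for each $R$. So (5.18) gives a common integrable bound for the $\omega_n$ at infinity, and the total masses converge. Thus $M(\nu_n)\to M(\nu)$.

*The limit $\nu\to0$.* In what follows, constants are independent of small $\nu$. Along a subsequence of any sequence $\nu\to0$, we have $G\to G_0$ locally uniformly, $E\to1$ and $\omega\to e^{-G_0}$. By dominated convergence,
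$$G_0(x)=\frac1\pi\int_0^\infty\ln\Big|1-\frac{x^2}{\xi^2}\Big|\,e^{-G_0(\xi)}\,d\xi.$$
Since $m<2$, Fatou's lemma gives $\int e^{-G_0}\le2\pi$. Therefore $0\le G_0\lesssim\ln(2+|x|)$, and $u=-G_0$ solves $(-\Delta)^{1/2}u=e^u$.

We use the classification theorem of [9]: every solution of this equation on $\mathbb R$ with $\int|u|/(1+x^2)<\infty$ and $\int e^u<\infty$ has the form $\ln\frac{2\lambda}{1+\lambda^2(x-x_0)^2}$. Since $G_0$ is even and $G_0(0)=0$, we get $G_0=\ln(1+x^2/4)$.

For this limit, $m_R>3/2$ when $R$ is large. So (5.17) and (5.18) give
$$\omega\lesssim\min(|x|^{-1/2},|x|^{-3/2}),\qquad E\gtrsim1+\nu|x|^{3/2}.\tag{5.20}$$
In particular $m\to2$. The identity (5.4) reads
$$\frac\pi2\,m\,(2-\mu-\nu)=\nu\int_{\mathbb R}|x|^{-2\nu}E^{-2}\,dx.\tag{5.21}$$
By (5.20) the right side is $O(\nu^{1/3})$. Hence $2-m=O(\nu^{1/3})$, and $\nu^{2-m}\to1$.

By (5.19) and (5.20), $e^{G(x)}\sim x^m/4$ as $\nu\to0$ and $x\to\infty$ jointly. Also $e^G-1\lesssim x^{1/2}$ on bounded subsets of $[0,\infty)$, since $\omega\le|x|^{-2\nu}$. From
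$$E(x)=1+\nu x^{-\nu}\int_0^x\xi^{\nu-1}(e^{G(\xi)}-1)\,d\xi$$
we obtain $E(t/\sqrt\nu)\to1+t^2/8$ for $t>0$. Moreover $E(t/\sqrt\nu)\gtrsim t^{3/2}$ for $t\ge1$. By dominated convergence, the right side of (5.21) is asymptotic to
$$\sqrt\nu\int_{\mathbb R}\frac{dt}{(1+t^2/8)^2}=\pi\sqrt{2\nu}.$$
So $2-\mu\sim\sqrt{2\nu}$.

Thus $M$ maps $(0,1/2)$ onto $(1/2,2)$. Together with Lemma 5.1 and Propositions 5.3 and 5.5, this proves Theorems 3.1 and 3.2. $\square$

### 5.7. The reduction of a general profile.

The first part of Theorem 3.3 is Proposition 5.4. For the converse, take a profile with $P$ bounded below, and use the notation of (3.1).

By the theorems of Carathéodory and Kellogg–Warschawski [13], $f$ extends continuously to $\mathbb R$, and smoothly to $\mathbb R\setminus\{0\}$ with $f'\neq0$. So $\Lambda$ and $\mathcal P$ are smooth up to $\mathbb R\setminus\{0\}$. Since $f$ is univalent and omits $0$, Koebe's estimates give
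$$|f'/f|+|f''/f'|\lesssim1/|y|.\tag{5.22}$$
The function $\mathcal P$ is superharmonic, bounded below, zero on $\mathbb R$, and not identically zero. Hence $\mathcal P>0$. By (3.1) and Hopf's lemma, $s^2\omega=-\mathcal P_y>0$ for real $x\ne0$. This is the argument for the Taylor sign condition in [17].

*Step 1: $K=-izf'\Lambda'$ is constant.* By (3.2), $K$ is real on $\mathbb R\setminus\{0\}$, so it extends by reflection to $\mathbb C\setminus\{0\}$. The function $u=\mathcal P+\frac12|\Lambda|^2$ is positive and harmonic, tends to $0$ at the origin, and satisfies $u_x-iu_y=f\Lambda'$.

Harnack's inequality gives $|\nabla u|\lesssim u/|y|$ and $u\lesssim(1+|z|^2)/|y|$. By (5.22), $|K|\lesssim|z|u/y^2$. Thus $|K|\lesssim|z|^3/|y|^3$ for $|z|\ge1$, and $|K|=o(1)|z|/y^2$ as $z\to0$.

Average the subharmonic function $|K|^{1/4}$ over the disc of radius $|z|/2$ about $z$. We find that $K$ is bounded at infinity and is $o(1/|z|)$ at $0$. So $K$ is a constant $\kappa$, and $\omega=\kappa/(xss')$ with $\kappa>0$.

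*Step 2: $\omega$ is integrable.* Let $N=f''/f'$, so that $\operatorname{Im}N=\omega>0$ on $\mathbb R\setminus\{0\}$. The function $v=\max(-\operatorname{Im}N,0)$ is subharmonic, vanishes on $\mathbb R\setminus\{0\}$, and is $O(1/|y|)$.

On the half annulus $r<|z|<R$, it is at most the sum of its Poisson integrals for $\mathbb C_-\cap\{|z|<R\}$ and $\mathbb C_-\cap\{|z|>r\}$. For $2r<|z|<R/2$ this gives
$$v(z)\lesssim\frac{|y|}R\int_{-\pi}^0v(Re^{i\alpha})|\sin\alpha|\,d\alpha+\frac{r|y|}{|z|^2}\int_{-\pi}^0v(re^{i\alpha})|\sin\alpha|\,d\alpha\lesssim\frac{|y|}{R^2}+\frac{|y|}{|z|^2}.$$
Let $R\to\infty$. Then for some $C$, the function $N+C/z$ has nonnegative imaginary part and is $O(1/|y|)$. By the Herglotz–Nevanlinna theorem it is the Cauchy transform of a finite positive measure. Away from $0$, this measure is $\omega\,dx/\pi$. So $\omega\in L^1$, and for some real $\nu$,
$$\frac{f''}{f'}=\frac{\nu-1}z+\frac1\pi\int\frac{\omega(\xi)}{z-\xi}\,d\xi.\tag{5.23}$$
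Set $\mu=\nu+\frac1\pi\int\omega$. Integrating (5.23), we get $s'=|x|^{\nu-1}e^G$ with
$$G(x)=c+\frac1\pi\int\ln\frac{|x-\xi|}{1+|\xi|}\,\omega\,d\xi\le c+(\mu-\nu)\ln(1+|x|).$$
If $\nu\ge1/2$, then $s'\lesssim|x|^{-1/2}$ and $\omega\gtrsim1/|x|$ near $0$. If $\mu\le1/2$, the same holds near infinity. Both contradict $\omega\in L^1$, so $\nu<1/2<\mu$.

*Step 3: $g$ is bounded.* We adapt an argument of Brezis and Merle [3]. Let
$$A(R)=\frac1\pi\int\ln\frac{R+|\xi|}{1+|\xi|}\,\omega\,d\xi.$$
By dominated convergence, $A(R)/\ln R$ tends to $0$ as $R\to0$, and to $\mu-\nu$ as $R\to\infty$. For $R/2\le|x|\le2R$,
$$-C-\frac1\pi\int_{R/4\le|\xi|\le4R}\ln\frac{6R}{|x-\xi|}\,\omega\,d\xi\le G(x)-A(R)\le C.\tag{5.24}$$
When $|\ln R|$ is large, the mass of $\omega$ in this integral is at most $\pi/4$. Jensen's inequality then gives
$$\int_{R/2\le|x|\le2R}e^{-2(G-A(R))}\,dx\lesssim R.$$
It follows that $|s(\pm R)|\gtrsim R^\nu e^{A(R)}$. Since $\omega=\kappa|x|^{-\nu}e^{-G}/|s|$, there is $\delta>0$ such that
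$$\Big(R\int_{R\le|x|\le2R}\omega^2\Big)^{1/2}\lesssim R^{1-2\nu}e^{-2A(R)}\lesssim\min(R,1/R)^\delta .$$
By the Cauchy–Schwarz inequality, the integral in (5.24) is bounded, and $\int\big|\ln|\xi|\big|\,\omega<\infty$. The latter gives $A(R)=(\mu-\nu)\ln(1+R)+O(1)$. So $g$ is bounded.

Since $s'\simeq|x|^{\nu-1}$ is integrable near $0$, we have $\nu>0$. Then $\omega\lesssim|x|^{-2\nu}$, so $G$ is continuous. A dilation of the profile adjusts the additive constant in $G$, and we obtain a solution of (3.3).

By Theorem 3.1, $\mu=M(\nu)$ and $\omega$ is determined up to dilation. By (5.23), $f$ is a constant multiple of the mapping (5.11). The interface determines $\mathbf V$ and $P$ through (2.1). This proves Theorem 3.3. $\square$
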